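\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\sur}{sur}

\title{The Erd\H{o}s--Gallai theorem at the Hamiltonicity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G_p$ be the random subgraph of a graph $G$ that keeps each edge independently with probability $p$. We prove that if $G$ has average degree at least $k$ and $p\geq(\log k+\log\log k+\omega(1))/k$, then asymptotically almost surely $G_p$ contains a path and a cycle of length at least $k$. A cycle of length at least $k+1$ need not exist, but it does once the average degree is at least $k+\epsilon$. This settles the exact part of a question of Glebov, Naves and Sudakov.

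More generally, whenever $pk\to\infty$ and $\ell\leq k$, a cycle of length at least $\ell$ is, up to $o(1)$, at least as likely in $G_p$ as in $G(k+1,p)$. The same holds for paths. Neither comparison loses a single vertex.
\end{abstract}

\section{Introduction}

Erd\H{o}s and Gallai~\cite{EG} proved in 1959 that, for every integer $k\geq2$, a graph of average degree at least $k$ contains a cycle of length at least $k+1$. The graph $K_{k+1}$ shows that this is tight. In this example such a cycle survives even if almost all edges are deleted at random.

\begin{theorem}[Koml\'os and Szemer\'edi~\cite{KS}]\label{thm:KS}
If $x$ is fixed and $pn=\log n+\log\log n+x+o(1)$, then the probability that $G(n,p)$ is Hamiltonian tends to $e^{-e^{-x}}$.
\end{theorem}

Let $G_p$ be obtained from a graph $G$ by keeping each edge independently with probability $p$. Krivelevich, Lee and Sudakov~\cite{KLS} asked which properties of $G(k+1,p)$ persist in $G_p$ for every $G$ of minimum degree at least $k$. For $pk\to\infty$ they found a cycle of length $(1-o(1))k$, and Riordan~\cite{Rio} gave a short proof. For $p=c/k$, Ehard and Joos~\cite{EJ} obtained a cycle of length $(1-O(c^{-1/5}))k$ and a path of length $(1-(1+o_c(1))ce^{-c})k$. The latter matches Frieze's bound~\cite{Fri} for complete graphs. Glebov, Naves and Sudakov~\cite{GNS} found a cycle of length at least $k+1$ for $pk\geq\log k+\log\log k+\omega(1)$.

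Glebov, Naves and Sudakov also asked whether such results hold under an average degree condition, as the Erd\H{o}s--Gallai theorem suggests. Christoph, M\"uyesser and Wigderson~\cite{CMW} recently settled the approximate version: average degree $k$ and $pk\to\infty$ give a cycle of length $(1-o(1))k$. Hou and Yin~\cite{HY} obtained length $\Omega(k)$ for $pk\geq1+\epsilon$, extending work of Krivelevich and Samotij~\cite{KSam}.

We settle the exact version, by a comparison that is valid for all $p$ with $pk\to\infty$. Let $L(H)$ be the length of a longest cycle of $H$, and let $\Lambda(H)$ be the number of vertices of a longest path.

\begin{theorem}\label{thm:cycle}
For every $\epsilon>0$ there is a $C$ with the following property. If $k$ is a positive integer, $C/k\leq p\leq1$, and $G$ has average degree at least $k$, then
\begin{align}\label{eq:main}
\bP[L(G_p)\geq\ell]\geq\bP[L(G(k+1,p))\geq\ell]-\epsilon
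\end{align}
for every $\ell\leq k$. The inequality also holds for $\ell=k+1$ if $G$ has average degree at least $k+\epsilon$, or minimum degree at least $k$, or at most $k/\epsilon$ vertices.
\end{theorem}

\begin{theorem}\label{thm:path}
For every $\epsilon>0$ there is a $C$ with the following property. If $k$ is a positive integer, $C/k\leq p\leq1$, and $G$ has average degree at least $k$, then for every $\ell$,
\[
\bP[\Lambda(G_p)\geq\ell]\geq\bP[\Lambda(G(k+1,p))\geq\ell]-\epsilon.
\]
\end{theorem}

The case $\ell=k+1$ of Theorem~\ref{thm:cycle} does need an additional hypothesis. Arrange $m\geq3$ copies of $K_k$ in a ring so that consecutive copies share one vertex. This graph has average degree exactly $k$, and every cycle longer than $k$ uses all $m$ shared vertices. For fixed $k$ and $p<1$, the probability that some shared vertex is isolated in $G_p$ tends to $1$ as $m\to\infty$. So the theorem of~\cite{GNS} fails if minimum degree is simply replaced by average degree. Our theorems with $k=\lfloor d\rfloor$ show that it fails by an arbitrarily small margin.

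\begin{corollary}\label{cor}
Fix $0<\epsilon<1$. If $G$ has average degree $d\to\infty$ and $pd\geq\log d+\log\log d+\omega(1)$, then asymptotically almost surely $G_p$ contains a cycle of length at least $\lceil d-\epsilon\rceil$ and a path of length $\lfloor d\rfloor$.
\end{corollary}

Complete graphs show that the bound on $p$ is best possible. Theorem~\ref{thm:cycle} also transfers the lower bound $e^{-e^{-x}}-o(1)$ of Theorem~\ref{thm:KS} to cycles of length at least $k+1$ in hosts of minimum degree $k$, which is stated without proof at the end of~\cite{GNS}. Together with~\cite{Fri}, it extends the path bound of Ehard and Joos to cycles and to average degree. For fixed $c=pk$, however, our error probability is a small constant rather than $o(1)$.

The proof shows that a host in which long cycles are hard to find consists mostly of almost complete graphs on about $k$ vertices and almost complete bipartite graphs with one side of size about $k/2$. This stability step is related to the hyperstability results of Pokrovskiy~\cite{Pok} and of~\cite{CMW}, but we derive it directly from a depth-first search. On $n$ vertices it leaves $o(kn)$ edges unaccounted for, whereas an exact result can afford only a small multiple of $n$. We close this gap by counting along the block tree of the random subgraph.

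\section{Preliminaries}

We work with sequences of graphs $G$ and parameters $k,p$ such that
\[
c=pk\to\infty\qquad\text{and}\qquad c\leq2\log k.
\]
An event holds \emph{a.a.s.} if its probability tends to $1$. A statement proved for every sequence of objects holds uniformly over a family of such objects, since we may select the worst member at each stage. We often combine this with Markov's inequality: if all events of a weighted family have probability $1-o(1)$ uniformly, then a.a.s.\ those that fail carry an $o(1)$ fraction of the weight. We ignore rounding where it has no effect.

We put $q=\sqrt c/k$ and call an independent copy of $G_q$ a \emph{round}. Edges that are kept are \emph{open}. The union of independent copies of $G_{p_1},\dots,G_{p_j}$ can be coupled to lie in $G_{p_1+\dots+p_j}$. We write $N_H(X)$ for the set of vertices outside $X$ with an $H$-neighbor in $X$. A \emph{linear forest} is a disjoint union of paths.

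Chernoff's inequality~\cite{JLR} states that a sum $Y$ of independent indicator variables with mean at least $\mu$ satisfies $\bP[Y\leq(1-\delta)\mu]\leq e^{-\delta^2\mu/2}$ for $0<\delta<1$.

We use two standard properties of depth-first search (DFS), see~\cite{EJ,Rio}.
\begin{enumerate}[(I)]
\item\label{DFS1} At every moment the stack spans a path, and no edge joins a finished vertex to an unvisited one.
\item\label{DFS2} Suppose DFS explores $G_q$ and tests edges of $G$ only when it needs them. Then the positive tests form a rooted spanning forest, and every untested edge of $G$ joins a vertex to one of its ancestors. Given the search, the untested edges are open independently with probability $q$.
\end{enumerate}

A pair $(X,Y)$ is \emph{$\eta$-regular} if, for all $X'\subseteq X$ and $Y'\subseteq Y$ of relative size at least $\eta$, the densities of $(X',Y')$ and $(X,Y)$ differ by at most $\eta$. By the regularity lemma~\cite{Sze}, every large graph on $N$ vertices can be partitioned into at most $\eta N$ exceptional vertices and $r$ clusters of equal size, where $1/\eta\leq r\leq r_0(\eta)$, so that all but $\eta r^2$ pairs of clusters are $\eta$-regular.

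A \emph{cover} of a graph assigns weights $0$, $\frac12$, $1$ to the vertices so that the ends of every edge have total weight at least $1$. The minimum weight of a cover equals the maximum weight of a fractional matching, and the latter is attained with edge weights in $\{0,\frac12,1\}$, see~\cite{Sch}.

\section{Auxiliary Results}

The first lemma is a DFS argument of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}.

\begin{lemma}\label{lem:bip}
Consider a bipartite graph with sides $X,Y$ of size $u\geq s$ in which any $s$ vertices of $X$ and any $s$ vertices of $Y$ are joined by an edge. It contains a path with at least $2u-4s$ vertices.
\end{lemma}
\begin{proof}
Stop DFS when one side, say $X$, first contains $s$ finished vertices. By (\ref{DFS1}), fewer than $s$ vertices of $Y$ are unvisited. So more than $u-2s$ vertices of $Y$ are on the stack.
\end{proof}

\begin{lemma}\label{lem:flex}
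Let $X,Y$ be disjoint sets of size $u=\Theta(k)$ joined by $(1-o(1))u^2$ edges of $G$. Then a.a.s.\ $G_q[X\cup Y]$ contains a cycle $C$ such that any two vertices of $C$ are joined in $G_q[V(C)]$ by a path with $(2-o(1))u$ vertices.
\end{lemma}
\begin{proof}
For fixed $\eta>0$, the probability that some $\eta u$ vertices of $X$ and some $\eta u$ vertices of $Y$ are joined by no open edge is at most $4^ue^{-q\eta^2u^2/2}=o(1)$. Hence a.a.s.\ Lemma~\ref{lem:bip} applies with some $s=o(k)$. An edge between the first $2s$ and the last $2s$ vertices of the path yields an alternating cycle $C$ of length $(2-o(1))u$.

Orient $C$ and let $x,y\in V(C)$. If one arc between them has length at most $4s$, use the other. Otherwise there is an edge $x'y'$ with $x'$ among the $2s$ successors of $x$ and $y'$ among the $2s$ successors of $y$. Go backwards from $x$ to $y'$, then to $x'$, and forwards to $y$.
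\end{proof}

If $u=(\frac12+o(1))k$, we call such a cycle \emph{flexible}. Suppose two flexible cycles have at most one common vertex and lie in one block of a graph. If they are disjoint, two disjoint paths join them. If they share a vertex, a path avoiding that vertex joins them. In both cases the block contains a cycle of length at least $(2-o(1))k$. Note also that a vertex with two neighbors on a cycle lies in the block of that cycle.

\begin{lemma}\label{lem:grow}
Grow a connected set $T$ from one vertex by testing edges from $T$ to permitted vertices outside $T$, each independently with success probability $q$, and adding the end of every open edge. Suppose that, until we choose to stop, every vertex of $T$ has at least $k/10$ permitted neighbors outside $T$. Then the probability of running out of edges before we stop is $o(1)$.
\end{lemma}
\begin{proof}
If this happens when $|T|=j$, then fewer than $j$ of the first $jk/10$ tests were positive. The total probability is at most $\sum_{j\geq1}e^{-j\sqrt c/80}=o(1)$.
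\end{proof}

The next lemma is our tool for counting along the block tree.

\begin{lemma}\label{lem:blocks}
Let $D_1,\dots,D_m$ be the vertex sets of distinct $2$-connected blocks of a graph $\Gamma$. There are vertices $r_i\in D_i$, where $r_1$ may be prescribed, with the following properties.
\begin{enumerate}[(a)]
\item The sets $D_i-r_i$ are pairwise disjoint.
\item For each $i$, let $\cT_i$ be a family of pairwise disjoint connected sets, each containing a vertex of $D_i-r_i$ or a neighbor of such a vertex. Then we can discard at most $3m$ sets in total so that every vertex lies in at most two of the remaining sets, and no remaining set of $\cT_i$ meets both $D_i$ and another $D_j$.
\end{enumerate}
\end{lemma}
Note that every connected set meeting $D_i$ is allowed in $\cT_i$.
\begin{proof}
Root each component of $\Gamma$ at a vertex, using $r_1$ as one of the roots. Let $r_i$ be the vertex of $D_i$ nearest to the root, and let $U_i$ be the component of $\Gamma-r_i$ containing $D_i-r_i$. Thus $U_i$ consists of $D_i-r_i$ and everything below it in the block tree. The sets $U_i$ are distinct, and any two are nested or disjoint. For $j\neq i$, we have $D_j\subseteq U_i$ if $U_j\subset U_i$, and $D_j\cap U_i=\emptyset$ otherwise. This gives (a).

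Inclusion of the $U_i$ makes the indices a rooted forest. Discard from $\cT_i$ every set containing a vertex $r_j$ such that $j$ is $i$, a child of $i$, or a grandchild of $i$. These are at most $3m$ sets. Let $T\in\cT_i$ remain, and choose $y\in D_i-r_i$ with $T\cup\{y\}$ connected. If $j$ is a grandchild of $i$ with parent $h$, then $U_j\cup\{r_j\}\subseteq U_h$ and $y\notin U_h$. Hence $T\cup\{y\}$ lies in $U_i$ and avoids $U_j$. So remaining sets of two different families can meet only if one index is the parent of the other, and no vertex lies in three of them. If $T$ meets $D_i$, then it also avoids $U_h\cup\{r_h\}$ for every child $h$, and therefore every other $D_j$.
\end{proof}

We also need P\'osa's rotation technique~\cite{Pos} with prescribed edges. Call a graph $J$ on $N$ vertices an \emph{expander with core $U$} if $J[U]$ is connected and
\[
|N_J(X)\cap U|\geq2|X|\qquad\text{for all }X\subseteq V(J)\text{ with }|X|\leq N/100.
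\]
Adding edges preserves this property. Let $F$ be a linear forest with vertex set $V(J)\sm U$, whose edges need not belong to $J$. A path in $J\cup F$ is \emph{valid} if it contains, as a subpath, every component of $F$ that it meets. Put $\mu(J)=N+1$ if $J\cup F$ has a Hamilton cycle containing $F$. Otherwise let $\mu(J)$ be the maximum order of a valid path. A \emph{booster} is a pair of vertices whose addition to $J$ increases $\mu$.

\begin{lemma}\label{lem:posa}
If $J$ is an expander with core $U$, $N$ is large and $\mu(J)\leq N$, then there are at least $N^2/20000$ boosters.
\end{lemma}
\begin{proof}
Take a longest valid path $P$ and fix one end. Let $R$ be the set of other ends obtainable by rotations with pivots in $U$. Such rotations delete no edge of $F$, so they preserve validity.

Let $y\in N_J(R)\cap U$. By maximality, $y$ lies on $P$. Suppose no neighbor of $y$ on $P$ lies in $R$. Every deleted edge has an end in $R$, so $y$ has the same neighbors on all the rotated paths. A rotation with pivot $y$ then puts one of them into $R$, a contradiction. Hence $|N_J(R)\cap U|\leq|N_P(R)|<2|R|$, and so $|R|>N/100$. Fixing each end in $R$ and rotating the other, we obtain at least $N^2/20000$ pairs, each of which closes a valid path on $V(P)$ into a cycle.

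If this cycle is spanning, it contains $F$. Otherwise, if it misses a vertex of $U$, then an edge of $J[U]$ leaves it, because $J[U]$ is connected and $P$ meets $U$. If it contains $U$, then an end of a missed component of $F$ has a neighbor in $U$. In both cases we open the cycle at a vertex of $U$ and extend it to a longer valid path.
\end{proof}

\section{Long Cycles in Pseudo-Cliques}

Borrowing a term from~\cite{EJ}, with different degree conditions, we call a graph a \emph{pseudo-clique} if it has $(1+o(1))k$ vertices, minimum degree at least $k/3$ and average degree at least $k-2$.

In the next proof we isolate the obstructions to Hamiltonicity by a peeling process and cover them optimally by paths. This idea is due to Anastos and Frieze~\cite{AF} and Anastos~\cite{Ana}. We use it to show that the additional vertices of a pseudo-clique pay for its missing edges.

\begin{lemma}\label{lem:clique}
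Let $h\in\{k,k+1\}$ and let $H$ be a pseudo-clique with at least $h$ vertices. There is a coupling in which a.a.s.\ $L(H_p)\geq L(G(h,p))$ and $\Lambda(H_p)\geq\Lambda(G(h,p))$.
\end{lemma}
\begin{proof}
Let $V=V(H)$ and $N=|V|=h+t$. Then $H$ has at most $(t+1)N=o(k^2)$ non-edges. Define $\rho\geq p/2$ by $(1-\rho)^2=1-p$. Let $\Gamma_1,\Gamma_2$ be copies of $H_\rho$, and let $\Gamma_0$ contain each non-edge of $H$ with probability $p$, all independently. Then $H_p=\Gamma_1\cup\Gamma_2$, and $\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$ is a copy of $G(N,p)$. Fix a set $S$ of $h$ vertices. We compare $H_p$ with $\Gamma[S]$.

Let $s=\lfloor k/c^2\rfloor$. Start with $Z=\emptyset$, and always write $U=V\sm(Z\cup N_\Gamma(Z))$. While $|Z|\leq s$ and some $X\subseteq V\sm Z$ with $|X|\leq s$ satisfies $|N_{\Gamma_1}(X)\cap U|<2|X|$, add an inclusion-minimal such set to $Z$. At the end $|Z|\leq2s$.

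Call a set \emph{linked} if it is connected in the square of $\Gamma$. By minimality, every added set is linked. For $v\in Z$, let $Z_v$ be the maximal linked subset of the final set $Z$ that contains $v$. For $v\notin Z$, put $Z_v=\emptyset$.

\begin{claim}\label{cl:local}
For distinct $v,w\in V$, we have $\bE|Z_v|\leq e^{-c/100}$ and $\bE\big[|Z_v|\mathbf 1_{vw\in\Gamma}\big]\leq pe^{-c/100}$.
\end{claim}
\begin{proof}
Let $X^\circ=N_{\Gamma_1}(X)\sm N_{\Gamma_0\cup\Gamma_2}(X)$. Suppose $v\in Z$ and $y\in Z_v^\circ$. Then $y\notin Z$, and all $\Gamma$-neighbors of $y$ in $Z$ lie in $Z_v$. Just before the first set $X$ containing such a neighbor was added, $y$ belonged to $N_{\Gamma_1}(X)\cap U$. Summing over the added sets that make up $Z_v$ gives $|Z_v^\circ|<2|Z_v|$.

Fix sets $X\subseteq X'$ with $1\leq|X|=x\leq2s$ and $|X'|\leq2x$. A vertex outside $X'$ with $d$ neighbors in $X$ in the graph $H$ lies in $X^\circ$ with probability at least $d\rho(1-p)^x$. These events are independent of each other and of the pairs inside $X'$. Their probabilities sum to at least $x(k/3-2x)\rho(1-p)^x\geq cx/7$. So, given any outcome inside $X'$, we have $|X^\circ|<2x$ with probability at most $e^{-cx/60}$.

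If $|Z_v|=x\geq1$, then $Z_v$ lies in a tree of $\Gamma$ with $j\leq2x$ vertices. If also $vw\in\Gamma$, this tree can be chosen to contain $vw$. The expected number of trees of order $j$ containing $v$ is at most $\binom N{j-1}j^{j-2}p^{j-1}\leq(3c)^j$. For trees containing $vw$, it is at most $\binom N{j-2}j^{j-2}p^{j-1}\leq p(3c)^j$. Each tree offers at most $2^j$ choices for $Z_v$. Both assertions now follow from
\[
\sum_{x\geq1}2x(6c)^{2x}e^{-cx/60}\leq e^{-c/100}.\qedhere
\]
\end{proof}

By the claim, $\bE|V\sm U|\leq(N+N^2p)e^{-c/100}=o(s)$, so a.a.s.\ $|V\sm U|\leq s$. Let $\lambda$ be the sum of $|Z_v|$ over all ordered pairs $(v,w)$ with $vw\in\Gamma_0$. The claim also gives $\bE[\lambda+|Z\sm S|]=o(t+1)$. This variable is an integer, so a.a.s.
\begin{align}\label{eq:pay}
\lambda+|Z\sm S|\leq t.
\end{align}

Next we check that a.a.s.\ $J=\Gamma_1-Z$ is an expander with core $U$. Sets of size at most $s$ expand because the process stopped with $|Z|\leq s$. If $s<|X|=x\leq N/100$ and $|Y|=3x$, then $H$ has at least $xk/4$ edges from $X$ to $V\sm(X\cup Y)$. As $\sum_{x>s}(eN/s)^{4x}e^{-cx/8}=o(1)$, a.a.s.\ every such $X$ has at least $3x$ neighbors in $\Gamma_1$, and hence at least $2x$ in $U$. In particular, every component of $J[U]$ has more than $N/100$ vertices. A union bound as in Lemma~\ref{lem:flex} shows that a.a.s.\ any two disjoint sets of this size are joined in $\Gamma_1$. So $J[U]$ is connected.

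Condition on $\Gamma_0$, $\Gamma_1$, the process, and the edges of $\Gamma_2$ meeting $Z$, and assume that the above properties hold. The edges of $\Gamma_2$ inside $V\sm Z$ have not been examined.

A \emph{patch} is a linear forest in $\Gamma[S]$ without isolated vertices such that all its edges meet $Z$ and none of its leaves lies in $Z$. Choose a patch covering the maximum number $\phi$ of vertices of $Z$. This choice uses only revealed information. The edges of a cycle of $\Gamma[S]$ that meet $Z$ form a patch, unless they form the whole cycle, which then has length at most $2|Z|$. Hence
\[
L(\Gamma[S])\leq|S\sm Z|+\phi.
\]
Cut the chosen patch into segments at its vertices outside $Z$, and delete every segment that contains an edge of $\Gamma_0$. This uncovers at most $\lambda$ vertices of $Z$. Replace each remaining segment by an edge joining its ends. After adding isolated vertices, we have a linear forest $F$ on $N_\Gamma(Z)=V(J)\sm U$.

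Now test in $\Gamma_2$, one at a time, current boosters that are edges of $H$, and add the open ones to $J$. By Lemma~\ref{lem:posa}, an untested one is available during the first $k^2/10^5$ tests, unless we are already done. A.a.s.\ that many tests include more than $N$ successes. So a.a.s.\ we obtain a Hamilton cycle on $V\sm Z$ containing $F$. Putting the segments back and using \eqref{eq:pay}, we get
\[
L(H_p)\geq|V\sm Z|+\phi-\lambda=|S\sm Z|+\phi+t-|Z\sm S|-\lambda\geq L(\Gamma[S]).
\]

For paths, allow a patch to have up to two leaves in $Z$, in different components, and require every component to have a vertex outside $Z$. With the new maximum $\phi$, we have $\Lambda(\Gamma[S])\leq|S\sm Z|+\phi$ as before. Up to two surviving segments now have only one end outside $Z$, and we form $F$ from the others. If there are two, with ends $x,x'\notin Z$, add $xx'$ to $F$, which remains a linear forest, and delete $xx'$ from the resulting Hamilton cycle. If there is one, with end $x\notin Z$, delete from the Hamilton cycle an edge at $x$ that is not in $F$. In all cases, putting the segments back gives a path with at least $|V\sm Z|+\phi-\lambda$ vertices.
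\end{proof}

\section{Long Cycles in Pseudo-Bicliques}

A pair $(A,B)$ of disjoint vertex sets of $G$ is a \emph{pseudo-biclique} if
\begin{itemize}
\item $|A|=(\frac12+o(1))k$ and $|B|/k\to\infty$,
\item every vertex of $B$ has $(\frac12-o(1))k$ neighbors in $A$, and
\item every vertex of $A$ has at least $500k$ neighbors in $B$.
\end{itemize}
Let $B^+\supseteq B$ be the set of vertices outside $A$ with at least $k/4$ neighbors in $A$. An \emph{ear} is a path in $G-A$ with at least one edge and both ends in $B^+$. We first show that ears lengthen a cycle that covers almost all of $A$.

\begin{lemma}\label{lem:biclique}
Let $(A,B)$ be a pseudo-biclique and let $0\leq t=o(k)$. Let $E$ be a fixed union of $2t$ disjoint ears with at most $k$ vertices in total. Then a.a.s.\ $L(G_{p/2}\cup E)\geq2|A|+t-ke^{-2c}$.
\end{lemma}
\begin{proof}
Partition $B\sm V(E)$ into sets $B^1,B^2,B^3$ of size $\omega(k)$ so that every vertex of $A$ has at least $150k$ neighbors in $B^2$. A random partition does this.

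Every vertex of $B^1\cup B^3$ with at least two open edges to $A$ \emph{proposes} a uniformly random pair of its open neighbors in $A$. The proposals are independent. By symmetry, each is within total variation distance $o(1)$ of a uniformly random pair in $A$. Let $J$ be the graph on $A$ formed by the proposals of $B^1$. For fixed $\eta>0$, the probability that some two disjoint sets of size $\eta k$ are not joined in $J$ is at most $4^k(1-\eta^2)^{|B^1|}=o(1)$. So we may assume that any two disjoint sets of size $s$ are joined, for some $s=o(k)$.

Fix $R\subseteq A$ of size $0.3k$. Let $Z\subseteq A$ be a largest set with $|Z|\leq2s$ and $|N_J(Z)\sm R|\leq2|Z|$. Then $|Z|<s$, since otherwise $|N_J(Z)\sm R|\geq|A\sm R|-3s>4s$. Put $U=A\sm(R\cup Z)$ and let $X\subseteq A\sm Z$. If $|X|\leq s$, then $|N_J(X)\cap U|\geq2|X|$ by the maximality of $Z$. If $s\leq|X|\leq|A|/100$, then $|N_J(X)\cap U|\geq|U|-|X|-s\geq2|X|$. All components of $J[U]$ have more than $s$ vertices, so there is only one. Thus $J-Z$ is an expander with core $U$.

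To \emph{attach} a vertex of $B^+$, we test its edges to the unused vertices of $R\sm Z$ and use the end of an open one. Only $o(k)$ vertices will be used, so each attempt tests at least $k/25$ edges and succeeds with conditional probability $1-o(1)$. We first try to attach the ends of all ears. A.a.s.\ at least $t$ ears have both ends attached.

Then we treat the vertices $z\in Z$ in turn. We scan those neighbors $b\in B^2$ of $z$ that we have not yet tried to attach. If $zb$ is open, we try to attach $b$, and we leave $z$ after two successes. We abort after $k$ attempts in total. As at most $2s$ attempts succeed, a.a.s.\ we do not abort. Each $z$ has at least $149k$ candidates, each successful with conditional probability at least $p/4$. So it exhausts them without two successes with probability at most $e^{-4c}$. By Markov's inequality, a.a.s.\ this happens for at most $ke^{-2c}/2$ vertices $z$.

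We now have disjoint paths with ends in $R\sm Z$: one of length at least $3$ for each attached ear, and one of length $4$ for each successful $z$. Let $F$ be the matching formed by their pairs of ends. Add to $J-Z$, one at a time, those proposals of $B^3$ that are boosters. Until we are done, each proposal is a booster with conditional probability at least $10^{-5}$, by Lemma~\ref{lem:posa}. Since $|B^3|/k\to\infty$, we a.a.s.\ obtain a Hamilton cycle on $A\sm Z$ containing $F$. Replace each edge of $F$ by its path, and every other edge by the path of length $2$ through a vertex that proposed it. The resulting cycle has length at least $2|A\sm Z|+t+2|Z|-ke^{-2c}$.
\end{proof}

If ears are hard to find, then a large part of the random graph hangs off $B$.

\begin{lemma}\label{lem:ears}
Fix $K>0$. Let $G$ have minimum degree at least $(k+1)/2$, and let $(A,B)$ be a pseudo-biclique with $t=k+1-2|A|\geq1$. Suppose every vertex outside $A$ has at most $1000k$ neighbors in $B$. Then a.a.s.\ the union of three rounds contains
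\begin{enumerate}[(a)]
\item $2t$ disjoint ears with at most $k$ vertices in total, or
\item disjoint connected sets of total size at least $K|B|$, each of which meets $B$ and has at most $k$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=\lceil200Kt|B|/k\rceil$. Note that $t=o(k)$, $t=o(M)$ and $M=o(|B|)$. Every vertex of $B$ has at least $t/2$ neighbors outside $A$, and it selects $\lceil t/2\rceil$ of the corresponding edges. Direct each selected edge away from a vertex that selected it. We get at least $t|B|/4$ arcs, with out-degrees at most $t$ and in-degrees at most $1000k$.

A \emph{stub} is an open arc $bv$ with $v\notin B^+$. We scan the arcs and maintain a vertex-disjoint collection of stubs and of ears with at most three vertices. We skip the arc $bv$ if $b$ lies in a stub or an ear, or if $v$ lies in an ear. Otherwise we test it in the first round. If it is open, there are three cases.
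\begin{itemize}
\item If $v\in B^+$, then $bv$ is a new ear, and we drop any stub containing $v$.
\item If $v\notin B^+$ lies in a stub $b'v$, we replace that stub by the ear $bvb'$.
\item Otherwise $bv$ is a new stub.
\end{itemize}
We stop on reaching $2t$ ears or $M$ stubs. Each positive test increases the number of stubs plus twice the number of ears, so there are at most $M+4t$ positive tests. At most $2(M+4t)t+6000tk=o(t|B|)$ arcs are skipped. If we never stop, we therefore make at least $t|B|/5$ tests. Since $qt|B|/M\to\infty$, this has probability $o(1)$. So we may assume that we have $M$ stubs, and we forget the ears found so far.

The other two rounds provide each edge with a separate test for each direction. Put $s=\lceil k/(100t)\rceil$. Regard the stubs as disjoint trees and grow them one after another, skipping those that have been \emph{frozen}. To grow $T$, test edges directed from $T\sm B^+$ to unfrozen vertices outside $A\cup T$. If an open edge ends in another tree, then the two trees and this edge contain an ear, and we freeze both trees. If it ends in a vertex of $B^+$ outside all trees, we also get an ear, and we freeze $T$ and that vertex. Otherwise we add the new vertex to $T$. We leave $T$ when it is frozen, has $s$ vertices, or has no edge left to test. We stop if $2t$ ears have been found.

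At most $4ts\leq k/20$ vertices are ever frozen, so stopping gives (a). Every vertex outside $A\cup B^+$ has at least $k/4$ neighbors outside $A$, and the edges directed away from it are tested only while its own tree grows. By Lemma~\ref{lem:grow}, each tree runs out of edges with probability $o(1)$. So a.a.s., unless we stop, at least $M-4t-o(M)\geq M/2$ trees reach $s$ vertices. As $Ms/2\geq K|B|$, this gives (b).
\end{proof}

\section{Extremal Host Graphs}

In this section we reduce arbitrary hosts to the two cases just treated. Let $n=|V(G)|$.

\begin{proposition}\label{prop}
Let $\kappa-k$ be a non-negative constant. Suppose that
\begin{align}\label{eq:star}
\delta(G)\geq\tfrac{k+1}2\quad\text{and every }S\subseteq V(G)\text{ meets at least }\tfrac\kappa2|S|\text{ edges.}
\end{align}
Then one of the following holds along a subsequence.
\begin{enumerate}[(i)]
\item A.a.s.\ $L(G_p)\geq k+1-ke^{-2c}$.
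\item $G$ contains a pseudo-clique with at least $k+1$ vertices.
\item $G$ contains $\omega(1)$ edge-disjoint pseudo-cliques with exactly $k$ vertices. Moreover, $\kappa=k$, $\delta(G)<k$ and $n/k\to\infty$.
\end{enumerate}
\end{proposition}

For the rest of this section we assume \eqref{eq:star} and that neither (i) nor (ii) holds along any subsequence. Then, for every fixed $j$,
\begin{align}\label{eq:tame}
\text{a.a.s.\ the union of $j$ rounds has no cycle longer than $k$.}
\end{align}
Indeed, $G_p$ contains $\omega(1)$ independent such unions, so otherwise (i) would hold along a subsequence.

The first lemma uses \L uczak's method of connected matchings~\cite{Luc}.

\begin{lemma}\label{lem:cover}
Fix $M\geq1$ and $\theta>0$. If $k$ is large and $|X|\leq Mk$, then we can delete at most $\theta k^2$ edges from $G[X]$ so that every component has a cover of weight at most $(\frac12+\theta)k$.
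\end{lemma}
\begin{proof}
We may assume $|X|\geq k$. Apply the regularity lemma to $G[X]$ with $\eta$ small in terms of $M$ and $\theta$, and let $u=\Theta(k)$ be the cluster size. Keep only the edges in $\eta$-regular pairs of density at least $2\eta$. These pairs form the \emph{reduced graph}. By a union bound and \eqref{eq:tame}, some outcome of $G_q$ has no cycle longer than $k$ and joins any two sets of size $\eta u$ lying in adjacent clusters. Fix such an outcome.

Consider a component of the reduced graph with fractional matching number $\nu>0$. Split each cluster into a reserve of size $3\eta u$ and two equal halves. An optimal half-integral matching yields $2\nu$ disjoint pairs of halves, each pair lying in adjacent clusters. By Lemma~\ref{lem:bip}, each pair contains an alternating path with at least $(1-7\eta)u$ vertices.

We link these paths cyclically. The last $4\eta u$ vertices of a path include $2\eta u$ vertices of some cluster, and the first $4\eta u$ vertices of the next path include $2\eta u$ vertices of a different cluster. Follow a path in the reduced graph from the former cluster to the latter, using unused reserve vertices in between. At each step there are at least $2\eta u$ candidates, and fewer than $\eta u$ of them are unreachable. So there is a link, and it uses $O(1)$ reserve vertices.

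The resulting cycle shows that $2\nu(1-15\eta)u\leq k$. Take a cover of weight $\nu$ of this component of the reduced graph, and give each vertex the weight of its cluster. The total weight is $\nu u\leq(\frac12+\theta)k$.
\end{proof}

The proof of the next lemma begins with Riordan's DFS argument~\cite{Rio}.

\begin{lemma}\label{lem:stab}
There are pairwise disjoint sets $Q_1,\dots,Q_m,B_1,\dots,B_{m'}$ covering $(1-o(1))n$ vertices, and sets $A_1,\dots,A_{m'}$ disjoint from all $B_j$, such that uniformly
\begin{enumerate}[(a)]
\item $|Q_i|=(1+o(1))k$ and $\delta(G[Q_i])=(1-o(1))k$, and
\item $(A_j,B_j)$ is a pseudo-biclique, and every vertex of $A_j$ has at least $|B_j|/2$ neighbors in $B_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Run DFS on $G_q$. Fewer than $n$ tests are positive, so a.a.s.\ at most $2n/q=o(kn)$ edges are tested. If at least $k$ untested edges join vertices at distance at least $k$ in the forest, then with conditional probability $1-o(1)$ one of them closes a cycle longer than $k$. By (\ref{DFS2}) and \eqref{eq:tame}, there is therefore a rooted spanning forest such that all but $o(kn)$ edges of $G$ join a vertex to one of its $k$ nearest ancestors. Call these edges \emph{short}.

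Add an artificial common root and fix an integer $M$. As long as some vertex has at least $Mk$ proper descendants left, choose a lowest such vertex $x$. Cut off subtrees rooted at children of $x$, with between $Mk$ and $2Mk$ vertices in total. These vertices form a \emph{window}, together with the at most $k$ vertices of $G$ among $x$ and its $k-1$ nearest ancestors, which the window \emph{borrows}. The vertices left at the end form one more window. There are at most $2n/k$ windows, they borrow at most $n/M$ vertices in total, and every short edge lies in a window.

Apply Lemma~\ref{lem:cover} to each window, letting $M\to\infty$ and $\theta\to0$ sufficiently slowly. The resulting components have total order $(1+o(1))n$ and at least $(\frac12-o(1))kn$ edges in total. Each has a cover of weight at most $k'/2$, where $k\leq k'=(1+o(1))k$.

Consider a component with $N$ vertices and $e$ edges, whose cover has $a$ vertices of weight $1$ and $h$ of weight $\frac12$. Then $e\leq aN-a^2/2+h^2/2$ and $h/2\leq k'/2-a$, so
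\begin{align}\label{eq:deficit}
\frac{k'N}2-e\geq\Big(\frac{k'}2-a\Big)(N-h)+\frac{a^2}2\geq0.
\end{align}
The left-hand sides sum to $o(kn)$. After discarding components of total order $o(n)$, we may assume that the left-hand side is always at most $\eta^2kN$, for some $\eta=o(1)$. In particular, $e\geq(\frac12-o(1))kN$.

If $a\leq k'/2-\eta k$, then \eqref{eq:deficit} gives $N-h\leq\eta N$. As $h\leq k'$, the component has $(1+o(1))k$ vertices and $o(k^2)$ non-edges. Otherwise $a=(\frac12+o(1))k$ and $h=o(k)$, and \eqref{eq:deficit} gives $N/k\to\infty$. Then all but $o(kN)$ pairs between the set $A$ of vertices of weight $1$ and the rest of the component are edges. These sets $A$ have total size $o(n)$.

Call a vertex of a component \emph{spoilt} if its window borrowed it or if it lies in any of the sets $A$. After discarding further components of total order $o(n)$, each component has $o(N)$ spoilt vertices. In a component of the first kind, let $Q$ consist of the unspoilt vertices with only $o(k)$ non-neighbors in the component. In a component of the second kind, let $B$ consist of the unspoilt vertices with only $o(k)$ non-neighbors in $A$. With suitable error terms, this loses $o(N)$ vertices. Finally, delete from $A$ the $o(k)$ vertices with fewer than $|B|/2$ neighbors in $B$.
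\end{proof}

\begin{lemma}\label{lem:nobic}
In Lemma~\ref{lem:stab} we have $\sum_j|B_j|=o(n)$.
\end{lemma}
\begin{proof}
Suppose that $\sum_j|B_j|\geq\eta n$ along a subsequence, where $\eta>0$ is fixed.

We first show that $|A_j\sm A_i|=o(k)$ whenever $A_i$ and $A_j$ share two vertices $x,y$. Suppose instead that $u=|A_j\sm A_i|=\Theta(k)$. Choose $Y\subseteq B_i$ of size $|A_i|-2$ and $Y'\subseteq B_j$ of size $u$ so that both $x$ and $y$ are adjacent to at least a third of each set. Lemma~\ref{lem:flex} gives disjoint cycles in $(A_i\sm\{x,y\},Y)$ and $(A_j\sm A_i,Y')$. In a second round, $x$ and $y$ a.a.s.\ receive distinct neighbors on both cycles. This gives a cycle of length $(1-o(1))(k+2u)$, contrary to \eqref{eq:tame}.

Choose a maximal set $I$ of indices such that the sets $A_i$ with $i\in I$ pairwise share at most one vertex. Add every other $B_j$ to some $B_i$ with $i\in I$ and $|A_i\cap A_j|\geq2$. By the previous paragraph, the pairs $(A_i,B_i)$ with $i\in I$ are still pseudo-bicliques. Moreover, $k|I|=o(n)$.

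Let $A_i^+\supseteq A_i$ be the set of vertices with at least $1000k$ neighbors in $B_i$. If $|A_i^+|\geq(k+1)/2$, choose $A\subseteq A_i^+$ of size $\lceil(k+1)/2\rceil$ that contains $A_i$ or is contained in it. Then Lemma~\ref{lem:biclique}, applied to $(A,B_i\sm A)$ with $t=0$, gives (i). So for large $k$, Lemma~\ref{lem:ears} applies to every pair $(A_i^+,B_i\sm A_i^+)$. We use it with $K=10/\eta$.

Its outcome (a) has probability $o(1)$. Otherwise, along a subsequence, $G_{p/2}$ would a.a.s.\ contain these ears, and Lemma~\ref{lem:biclique} with an independent copy of $G_{p/2}$ would give (i). Hence for each $i\in I$ we a.a.s.\ obtain a family of sets as in outcome (b).

A fourth round a.a.s.\ contains a flexible cycle $C_i$ on almost all of $A_i$ and equally many vertices of $B_i$. In a fifth round, any given vertex of $B_i$ a.a.s.\ has two neighbors on $C_i$. Let $\cT_i$ consist of those sets of the $i$th family that meet the block of $C_i$ in the union of the five rounds. A.a.s.\ the members of all the $\cT_i$ have total size at least $K\eta n/2=5n$. By \eqref{eq:tame}, a.a.s.\ the cycles $C_i$ lie in distinct blocks. Then Lemma~\ref{lem:blocks} bounds the total size by $2n+3k|I|$, a contradiction.
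\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
By Lemma~\ref{lem:nobic}, the sets $Q_1,\dots,Q_m$ cover $(1-o(1))n$ vertices, so $m=(1+o(1))n/k$. We may assume that $m$ is constant or tends to infinity. Fix an integer $K\geq200$ such that $K>8m$ if $m$ is constant, and $K>20/(\kappa-k)$ if $\kappa>k$. Put
\[
\beta=\frac1{12K^3},\qquad\gamma=4K\beta,\qquad s=\lceil\beta k\rceil.
\]
Let $P_i\supseteq Q_i$ be the set of vertices with at least $\beta k$ neighbors in $Q_i$.

\begin{claim}\label{cl:size}
We have $|P_i|=(1+o(1))k$.
\end{claim}
\begin{proof}
Otherwise, along a subsequence, take $X\subseteq P_i\sm Q_i$ of size $\Theta(k)$. Apply Lemma~\ref{lem:cover} to $Q_i\cup X$ with $\theta\to0$ slowly. One component contains all but $o(k)$ of these vertices. In its cover the vertices of weight $0$ are independent, so only $o(k)$ of them lie in $Q_i$. The total weight is at most $(\frac12+o(1))k$. Hence, with $o(k)$ exceptions, the vertices of $Q_i$ have weight $\frac12$ and those of $X$ have weight $0$. This covers only $o(k^2)$ of the $\Theta(k^2)$ edges between $X$ and $Q_i$, a contradiction.
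\end{proof}

We use the following terms.
\begin{itemize}
\item An edge of $G$ is \emph{stray} if it lies in no $G[P_i]$.
\item A vertex is \emph{wild} if it meets at least $\gamma k$ stray edges.
\item A vertex is \emph{shared} if it lies in at least two sets $P_i$.
\item An index $i$ is \emph{leaky} if the non-wild vertices of $P_i$ meet at least $k/K=3K\gamma k$ stray edges.
\end{itemize}
By Claim~\ref{cl:size}, a vertex outside $P_i$ has at most $2\beta k$ neighbors in $P_i$. Consequently, every vertex sends at most $2\beta k$ stray edges into $P_i$.

In a first round, choose a flexible cycle $C_i$ in $Q_i$ whenever there is one. Let $W$ be the set of vertices on none of these cycles. By Lemma~\ref{lem:flex}, each $C_i$ exists a.a.s., and a.a.s.\ $|W|=o(n)$.

\begin{claim}\label{cl:events}
After $O(K)$ further rounds, each of the following holds with probability $1-o(1)$, uniformly in $v$ and $i$.
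\begin{enumerate}[(a)]
\item A given vertex $v\in P_i$ lies in the block of $C_i$.
\item For a given wild vertex $v$, there are $K$ disjoint connected sets, each containing a neighbor of $v$ in the random graph, and each containing $s$ vertices of $W$ or a whole cycle $C_j$.
\item For a given leaky index $i$, there are $K$ disjoint connected sets, each meeting $C_i$ and containing $s$ vertices outside $P_i$.
\end{enumerate}
\end{claim}
\begin{proof}
We use a new round for each step. Part (a) holds because $v$ has at least $\beta k/2$ neighbors on $C_i$ in $G$.

For (b) we build the sets in turn, each from at most $s$ vertices of $W$ and at most one cycle $C_j$. Forbid the earlier sets, and forbid all of $P_j$ if $C_j$ has been used. A permitted vertex has at most $(K-1)(s+2\beta k)\leq3K\beta k$ forbidden neighbors. The same bound applies to the stray edges from $v$ to forbidden vertices. So $v$ has at least $K\beta k$ permitted neighbors, and a.a.s.\ an open edge to one of them. By Lemma~\ref{lem:grow}, we can a.a.s.\ grow a connected set of permitted vertices from there until it has $s$ vertices in $W$ or meets a cycle. In the latter case we add that cycle, which is disjoint from the earlier sets.

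For (c), the stray edges at non-wild vertices of $P_i$ all leave $P_i$. They form a graph with at least $3K\gamma k$ edges and maximum degree at most $\gamma k$. So a.a.s.\ we can greedily find $K$ disjoint open ones. We join their ends in $P_i$ by open edges to $K$ further distinct vertices of $C_i$. From their other ends we grow disjoint connected sets of size $s$ in $G-P_i$, again by Lemma~\ref{lem:grow}.
\end{proof}

Let $D_i$ be the block of $C_i$ in the union of all the rounds. Let $\sigma$ be the number of pairs $(v,i)$ such that $v\in P_i$ is shared. Such a pair is \emph{lost} unless $C_i$ exists and $v\in D_i$. In each $P_i$, mark in advance two wild vertices, or all of them if there are fewer. By \eqref{eq:tame} and Markov's inequality, we can fix an outcome such that
\begin{itemize}
\item the blocks $D_i$ are distinct, $|W|=o(n)$, and at most an $o(1)$ fraction of the $\sigma$ pairs are lost;
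\item for all but $o(m)$ indices $i$, the cycle $C_i$ exists, the marked vertices of $P_i$ satisfy (a) and (b), and (c) holds if $i$ is leaky.
\end{itemize}

Take vertices $r_i$ as in Lemma~\ref{lem:blocks}. Among the pairs $(v,i)$ that are not lost, at most $m$ have $v=r_i$, and the others have distinct vertices $v$. There are at most $\sigma/2$ shared vertices, so $(1-o(1))\sigma\leq m+\sigma/2$. Hence $\sigma\leq3m$, and only $o(m)$ pairs are lost. If $m$ is constant, we can therefore choose the vertices $r_i$ anew so that $r_1$ is an unshared vertex of $C_1$.

Let $I$ be the set of indices $i$ such that $C_i$ exists, no pair $(v,i)$ is lost, $i$ is not leaky, and $P_i-r_i$ contains no wild vertex.

\begin{claim}\label{cl:good}
We have $m-|I|\leq7m/K$.
\end{claim}
\begin{proof}
With $o(m)$ exceptions, every $i\notin I$ is leaky or has a marked vertex in $D_i-r_i$, and (c) or (b) provides a family $\cT_i$ of $K$ sets. Apply Lemma~\ref{lem:blocks}(b). A remaining set that comes from (c) meets no cycle $C_j$ with $j\neq i$, so it has $s$ vertices in $W$. Thus every remaining set contains a whole cycle $C_j$ or $s$ vertices of $W$. It follows that at most $2m+2|W|/s\leq3m$ sets remain. So there were at most $6m$ sets, and $m-|I|\leq6m/K+o(m)$.
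\end{proof}

For $i\in I$, all shared vertices of $P_i$ lie in $D_i$. Hence the sets $P_i-r_i$ with $i\in I$ are disjoint. Let $S$ be their union, minus all vertices that lie in some $P_j$ with $j\notin I$. If $v\in P_j$ is removed in this way, then $(v,j)$ is lost or $v=r_j$. Therefore
\begin{align}\label{eq:S}
|S|\geq\sum_{i\in I}(|P_i|-1)-\frac{8m}K\geq\frac{mk}2.
\end{align}
At most $mk/K$ stray edges meet $S$, and every other edge meeting $S$ lies in some $G[P_i]$ with $i\in I$. Define the \emph{surplus} of a set $P$ by $\sur(P)=e(G[P])-\frac k2(|P|-1)$. Applying \eqref{eq:star} to $S$, we obtain
\begin{align}\label{eq:sur}
\sum_{i\in I}\sur(P_i)\geq\frac{\kappa-k}2|S|-\frac{5mk}K.
\end{align}

On the other hand, for large $k$,
\begin{align}\label{eq:neg}
\sur(P)\leq0\qquad\text{whenever }Q_i\subseteq P\subseteq P_i.
\end{align}
Otherwise, repeatedly delete from $P$ a vertex with fewer than $k/2$ neighbors in $P$. This increases the surplus and never affects $Q_i$. A set of positive surplus has at least $k+1$ vertices and induces average degree at least $k-1$, so we would arrive at (ii).

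By \eqref{eq:S}, \eqref{eq:sur}, \eqref{eq:neg} and the choice of $K$, we have $\kappa=k$.

Suppose $m$ is constant. As $K>8m$, all indices lie in $I$, and \eqref{eq:S} gives $|S|\geq\sum_i(|P_i|-1)$. Every vertex meets at most $2\beta km+o(k)<\gamma k$ stray edges, so none is wild. The unshared vertex $r_1\in P_1$ is not in $S$. Applying \eqref{eq:star} to $S\cup\{r_1\}$ now gives $\sum_i\sur(P_i)\geq k/2-mk/K>0$, contrary to \eqref{eq:neg}. Hence $m\to\infty$.

By Claim~\ref{cl:good}, \eqref{eq:sur} and \eqref{eq:neg}, at least $m-57m/K\geq m/2$ indices $i\in I$ satisfy $\sur(P_i)>-k/10$. Consider such an index. We have $|P_i|\geq k$, since otherwise $\sur(P_i)\leq-(|P_i|-1)/2$. So $G[P_i]$ has average degree at least $k-2$. Its minimum degree is at least $0.4k$, since deleting a vertex of smaller degree would violate \eqref{eq:neg}. Thus $G[P_i]$ is a pseudo-clique, and $|P_i|=k$ because (ii) fails. These pseudo-cliques are edge-disjoint, as distinct blocks share at most one vertex.

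Finally, one of these sets $P_i$ contains at most $2\sigma/m\leq6$ shared vertices. If $\delta(G)\geq k$, then each of the at least $k-7$ unshared vertices of $P_i-r_i$ has an edge leaving $P_i$. These edges are stray, so $i$ is leaky, a contradiction. Hence $\delta(G)<k$, and (iii) holds.
\end{proof}

\section{Long Cycles}

Case (iii) of Proposition~\ref{prop} offers many independent trials, each with one vertex too few. The following lemma shows that this is enough.

\begin{lemma}\label{lem:onevertex}
Let $f\in\{L,\Lambda\}$ and $\ell\leq k$. If $\bP[f(G(k+1,p))\geq\ell]$ is bounded away from $0$, then so is $\bP[f(G(k,p))\geq\ell]$.
\end{lemma}
\begin{proof}
Let $Y$ be the number of vertices of degree at most $1$ in $\Gamma=G(k+1,p)$, so that $\bE Y=(1+o(1))kce^{-c}$. We may assume that $\bE Y$ is bounded or tends to infinity. In the first case $c\geq\log k+\log\log k-O(1)$, and Theorem~\ref{thm:KS} applies to $G(k,p)$.

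In the second case, Chebyshev's inequality gives $Y=(1+o(1))\bE Y$ a.a.s. The degree of a vertex $v$ is independent of $\Gamma-v$, and a path or a cycle contains at most two vertices counted by $Y$. Hence
\begin{align*}
\bE Y\cdot\bP[f(G(k,p))\geq\ell]
&=\bE\big|\{v:d_\Gamma(v)\leq1,\ f(\Gamma-v)\geq\ell\}\big|\\
&\geq\bE\big[(Y-2)\mathbf 1_{f(\Gamma)\geq\ell}\big]
\geq\big(\bP[f(\Gamma)\geq\ell]-o(1)\big)\bE Y.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
If the theorem fails for some $\epsilon$, there is a sequence of counterexamples with $c=pk\to\infty$. So it suffices to show that every sequence with $c\to\infty$ that satisfies the hypotheses has a subsequence on which \eqref{eq:main} holds with error $o(1)$. As $G(k+1,2\log k/k)$ is a.a.s.\ Hamiltonian, monotonicity allows us to assume $c\leq2\log k$.

We may also assume that the same hypothesis on $G$ applies throughout the sequence. Put $\kappa=k+\epsilon$ if this hypothesis is average degree at least $k+\epsilon$, and put $\kappa=k$ otherwise. If the hypothesis is $\delta(G)\geq k$, then \eqref{eq:star} holds. Otherwise replace $G$ by a minimal induced subgraph of average degree at least $\kappa$. In this subgraph every non-empty proper vertex set $S$ meets more than $\kappa|S|/2$ edges, so again \eqref{eq:star} holds. Now apply Proposition~\ref{prop}.

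Suppose (i) holds. If $ke^{-2c}<1$, then a.a.s.\ $L(G_p)\geq k+1$. Otherwise $ke^{-c}\geq\sqrt k$, and by Chebyshev's inequality $G(k+1,p)$ a.a.s.\ has $(1+o(1))ke^{-c}>ke^{-2c}$ isolated vertices. In both cases a.a.s.
\begin{align}\label{eq:casei}
L(G_p)\geq\Lambda(G(k+1,p))\geq L(G(k+1,p)).
\end{align}

If (ii) holds, we apply Lemma~\ref{lem:clique} with $h=k+1$.

Suppose (iii) holds. Each of the three additional hypotheses of the theorem excludes this case, so $\ell\leq k$. We may assume that $\bP[L(G(k+1,p))\geq\ell]$ is bounded away from $0$. By Lemma~\ref{lem:onevertex} and Lemma~\ref{lem:clique} with $h=k$, each of the pseudo-cliques contains an open cycle of length at least $\ell$ with probability bounded away from $0$. These $\omega(1)$ events are independent, so a.a.s.\ one of them occurs.
\end{proof}

\section{Long Paths}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We make the same reductions with $\kappa=k$, and we may assume that $\ell\leq k+1$ is an integer. Case (i) of Proposition~\ref{prop} follows from \eqref{eq:casei}, and case (ii) follows from Lemma~\ref{lem:clique}. In case (iii) with $\ell\leq k$, the argument for cycles applies with $\Lambda$ in place of $L$.

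It remains to treat case (iii) with $\ell=k+1$. We may assume that $G(k+1,p)$ has a Hamilton path with probability bounded away from $0$. A graph with a Hamilton path has at most two vertices of degree at most $1$. As in the proof of Lemma~\ref{lem:onevertex}, it follows that $c\geq\log k+\log\log k-O(1)$. By Theorem~\ref{thm:KS} and Lemma~\ref{lem:clique}, each of the pseudo-cliques has an open Hamilton cycle with probability at least some constant $\eta>0$.

By \eqref{eq:star}, at least $k^2/2-\binom k2=k/2$ edges of $G$ leave any set of $k$ vertices. Fix $j$ of the pseudo-cliques. A.a.s.\ an open edge leaves each of them, and with probability at least $1-(1-\eta)^j$ one of them has an open Hamilton cycle. Together these give a path with $k+1$ vertices. As $j$ is arbitrary, a.a.s.\ $\Lambda(G_p)\geq k+1$.
\end{proof}

\end{document}
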